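\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\LARGE\sf An elementary construction of the squared Bessel\\[2mm]
and CIR processes skew reflected\\[3mm]
on a time dependent curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\noindent{\bf Summary}: Fix $\sigma>0$, $\delta,b\ge0$, $p\in(0,1)$ and a function $\lambda\ge0$ whose square is locally absolutely continuous. We give a short proof that
$$
dR_t=\sigma\sqrt{R_t}\,dW_t+\frac{\sigma^2}{4}(\delta-bR_t)dt+(2p-1)d\ell^0_t(R-\lambda^2)
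$$
has a nonnegative weak solution from every starting point $r\ge0$. If $\delta\ge1$ and $\lambda$ itself is locally absolutely continuous, we show that $\sqrt R$ is a semimartingale, derive its equation, and prove
$$
2\sqrt R\,d\ell^0(\sqrt R-\lambda)=d\ell^0(R-\lambda^2).
$$
This contains a theorem that Trutnau obtained with generalized Dirichlet forms, and removes its monotonicity condition and its exceptional set of starting points. The main tools are Skorokhod's existence theorem for continuous coefficients, Tanaka's formula and the occupation times formula.

\section{Introduction}
Given a curve $\lambda:\R^+\to\R^+$, where $\R^+=[0,\infty)$, the Cox-Ingersoll-Ross (CIR) process with skew reflection on $\lambda^2$ is a nonnegative solution to
\begin{equation}\label{R}
dR_t=\sigma\sqrt{R_t}\,dW_t+\frac{\sigma^2}{4}(\delta-bR_t)dt+(2p-1)d\ell^0_t(R-\lambda^2).
\end{equation}
Here $W$ is a Brownian motion and $\ell^0$ is the symmetric semimartingale local time at zero. The squared Bessel case is $\sigma=2$, $b=0$. For $\delta\ge1$ the corresponding equation for $Y=\sqrt R$ is
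\begin{align}\label{Y}
dY_t={}&\frac\sigma2dW_t+\frac{\sigma^2}{8}\Big(\frac{\delta-1}{Y_t}-bY_t\Big)dt\nonumber\\
&+(2p-1)\I_{\{\lambda(t)>0\}}d\ell^0_t(Y-\lambda)+\frac{\I_{\{\delta=1\}}}{2}d\ell^{0+}_t(Y),
\end{align}
where $\ell^{0+}$ is the upper local time and the term $(\delta-1)/Y_t$ is absent if $\delta=1$. The local times on the two curves are linked by
\begin{equation}\label{rel}
2\sqrt{R_t}\,d\ell^0_t(\sqrt R-\lambda)=d\ell^0_t(R-\lambda^2).
\end{equation}

Trutnau \cite{T1} constructed semimartingales $R,\sqrt R$ satisfying (\ref{R})--(\ref{rel}) for $\delta\ge1$ and $\lambda\in H^{1,2}_{loc}(\R^+)$, and outlined a separate argument for (\ref{R}) when $0<\delta<1$. His proof obtains a Hunt process from a generalized Dirichlet form on a moving domain \cite{RT}. It identifies this process through smooth measures and Fukushima's decomposition, compares Markovian with semimartingale local times, and ends with a change of measure. It requires $\lambda$ to be increasing if $p<\frac12$, and it leaves out an exceptional set of starting points. \'Etor\'e and Martinez \cite{EM} later treated local times on curves by classical stochastic calculus, but they assume $C^1$ curves and a bounded, uniformly positive diffusion coefficient, which excludes (\ref{R}). We know of no other proof of the theorem of \cite{T1}. We prove it here directly, for all $p\in(0,1)$ and all starting points, with one construction for all $\delta\ge0$ (Theorem \ref{main}).

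The method is as follows. Put $S=R-\lambda^2$ and $\alpha=2p-1$, and write (\ref{R}) as $dS=d\xi+\alpha\,d\ell^0(S)$. The function $f(x)=x-\alpha|x|$ removes the local time and leads to
\begin{equation}\label{transform}
df(S)=h(S)\,d\xi,
\end{equation}
where $h$ is the right derivative of $f$. The coefficients of (\ref{transform}) are both discontinuous and degenerate, and the two singularities meet whenever $\lambda$ vanishes. We replace $h$ by smooth functions $h_n$ and take a weak limit. Two choices make the limit easy to identify.

First, $h_n$ is \emph{monotone}. The drift that stands in for the local time then has a fixed sign, so the limit is a semimartingale. By the occupation times formula it spends no time on the curve while $\lambda>0$.

Second, $h_n$ differs from $h$ \emph{only to the left of zero}. When $\lambda(t)=0$, the approximations of $S_t$ are nonnegative, and there $h_n=h$. So the degenerate times need no estimate, however irregular the zero set of $\lambda$ may be.

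Equation (\ref{Y}) then follows from It\^o's formula for $\sqrt{R+\eps}$. For $p<\frac12$ the local time and the Bessel drift have opposite signs, and one must rule out that both diverge as $\eps\downarrow0$. One application of Tanaka's formula does this.

Most ingredients are classical. The function $f$ and the obstruction for $|\alpha|>1$ go back to Harrison and Shepp \cite{HS}. The removal of local times was developed by Le Gall \cite{LG}, and it is applied to (\ref{R}) in Trutnau's work on pathwise uniqueness \cite{T2}. The approximation of skew reflection by concentrated drifts is due to Rosenkrantz, Portenko and Le Gall; see the survey \cite{L}. Identifying a weak limit by showing that it spends no time on the discontinuity set is a standard device; see \cite{KL}. Our argument for the time spent at zero adapts the usual one for squared Bessel processes (\cite[XI.1]{RY}, and \cite[Lemma 2.1]{T2} for solutions of (\ref{R})). The regularization $\sqrt{R+\eps}$ is also usual for these processes. Lemma \ref{loc}(ii) is a case of the product formula of Yan and Ouknine \cite{Ya,O}, whose relevance to (\ref{rel}) is pointed out in \cite{T1}. What we add is the choice of approximation and the bound (\ref{key}). No result of \cite{RT,T1,T2} is used.

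\section{Construction of the process and of its square root}
All semimartingales below are continuous, and an identity between differentials stands for its integrated form.

\begin{theo}\label{main}
Let $\sigma>0$, $\delta,b,r\ge0$, $p\in(0,1)$ and $\lambda:\R^+\to\R^+$.
\begin{itemize}
\item[(i)] If $\lambda^2$ is locally absolutely continuous, then some filtered probability space carries a Brownian motion $W$ and a semimartingale $R\ge0$ with $R_0=r$ that satisfy (\ref{R}) for all $t\ge0$.
\item[(ii)] If moreover $\delta\ge1$ and $\lambda$ is locally absolutely continuous, for instance $\lambda\in H^{1,2}_{loc}(\R^+)$, then $Y=\sqrt R$ is a semimartingale and (\ref{Y}), (\ref{rel}) hold. For $\delta>1$ the factor $\I_{\{\lambda(t)>0\}}$ in (\ref{Y}) may be omitted.
\end{itemize}
\end{theo}

\subsection{Construction of a solution to (\ref{R})}\label{constr}
\subsubsection{Tools from stochastic calculus}
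Let $\ell^{a+}(X)$, $a\in\R$, be the local times of a semimartingale $X$, chosen right-continuous in $a$ with left limits $\ell^{a-}(X)$, and let $\ell^0=\frac12(\ell^{0+}+\ell^{0-})$. With $\sgn(0)=0$, Tanaka's formulas and the occupation times formula \cite[VI.1]{RY} read
\begin{gather}
d|X|=\sgn(X)dX+d\ell^0(X),\qquad d(X-a)^+=\I_{\{X>a\}}dX+\tfrac12d\ell^{a+}(X),\label{tanaka}\\
\int_0^t\varphi(X_s)\,d\langle X\rangle_s=\int_\R\varphi(a)\,\ell^{a+}_t(X)\,da\qquad(\varphi\ge0\text{ Borel}).\label{occ}
\end{gather}
The measure $d\ell^0(X)$ is carried by $\{X=0\}$, so $d\ell^0(X)=\I_{\{X=0\}}d|X|$.

\begin{lem}\label{loc}
Let $X,V$ be semimartingales.
\begin{itemize}
\item[(i)] If $X\ge0$, then $\I_{\{X=0\}}dX=\frac12d\ell^{0+}(X)\ge0$. This measure vanishes if $d\langle X\rangle\le CX\,dt$ for a constant $C$, in particular if $X$ is of finite variation.
\item[(ii)] If $V\ge0$ and $\{V=0\}\subset\{X=0\}$, then $d\ell^0(VX)=V\,d\ell^0(X)$.
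\end{itemize}
\end{lem}
\begin{proof}
(i) The identity is (\ref{tanaka}) with $a=0$ and $X^+=X$. Under the bound on the bracket, (\ref{occ}) gives $\int_0^\infty a^{-1}\ell^{a+}_t(X)da\le Ct$. Right-continuity in $a$ forces $\ell^{0+}_t(X)=0$.

(ii) The product rule gives $d|VX|=Vd|X|+|X|dV+\sgn(X)d\langle V,X\rangle$. Multiply by $\I_{\{VX=0\}}=\I_{\{X=0\}}$.
\end{proof}

We use Skorokhod's existence theorem in the following form \cite[Ch.~5, Theorem 3.10]{EK}: an It\^o equation whose coefficients are continuous in $(t,x)$ and bounded by $C(1+|x|)$ has a global weak solution from every starting point. The next lemma is a well-known version of Skorokhod's limit theorem for stochastic integrals. We recall its proof.

\begin{lem}\label{conv}
Let $(X^n,W^n)$ be continuous processes that converge a.s., locally uniformly, to $(X,W)$. Suppose that $W^n$ is a Brownian motion in the filtration of $(X^n,W^n)$. Then $W$ is a Brownian motion in the filtration of $(X,W)$. If $G^n,G$ are progressive in the respective filtrations and $G^n\to G$ in $L^2[0,T]$ a.s., then $\int_0^TG^ndW^n\to\int_0^TG\,dW$ in probability.
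\end{lem}
\begin{proof}
The law of an increment and its independence of the past pass to the limit. This gives the first claim. The averages $(M_\eta G)_t=\eta^{-1}\int_{(t-\eta)^+}^tG_sds$ define contractions of $L^2[0,T]$ that tend strongly to the identity as $\eta\downarrow0$. For fixed $\eta$, integration by parts shows that $\int_0^TM_\eta G^ndW^n\to\int_0^TM_\eta G\,dW$ a.s. Moreover $\|G^n-M_\eta G^n\|_2\to\|G-M_\eta G\|_2$ a.s. Now let $\eta\downarrow0$, and control the two errors by the inequality
$$
P\Big(\Big|\int_0^TF\,dB\Big|>a\Big)\le\frac{\theta^2}{a^2}+P(\|F\|_2\ge\theta),\qquad a,\theta>0,
$$
which holds for any Brownian integral.
\end{proof}

\subsubsection{The approximating equations}
Write $c=\lambda^2$, $\mu(x)=\frac{\sigma^2}4(\delta-bx)$, $\alpha=2p-1$ and $\kappa=1-|\alpha|>0$. The right derivative of $f(x)=x-\alpha|x|$ is
$$
h=(1+\alpha)\I_{(-\infty,0)}+(1-\alpha)\I_{[0,\infty)}.
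$$
Choose monotone functions $h_n\in C^1(\R)$ with
\begin{equation}\label{hn}
h_n=h\quad\text{outside }(-1/n,0),
\end{equation}
and put $f_n(x)=\int_0^xh_n(y)dy$. Then $\kappa\le h_n\le2$, and $f_n\to f$ uniformly. By Skorokhod's theorem there is a weak solution to
\begin{equation}\label{Rn}
dR^n=\sigma\sqrt{(R^n)^+}\,dW^n+\mu(R^n)dt-\frac{\sigma^2}2(R^n)^+\,\frac{h_n'(R^n-c)}{h_n(R^n-c)}\,dt,\qquad R^n_0=r.
\end{equation}
On any interval where $R^n<0$, the martingale part is constant and the drift is $\mu(R^n)\ge0$, so $R^n$ cannot decrease there. Hence $R^n\ge0$.

Put $S^n=R^n-c$, and define $\xi^n$ and $K^n$, both starting from zero, by
$$
d\xi^n=\sigma\sqrt{R^n}\,dW^n+\mu(R^n)dt-dc,\qquad dS^n=d\xi^n+dK^n.
$$
Thus $dK^n$ is the last term of (\ref{Rn}), including its sign. All $K^n$ are nondecreasing if $\alpha\ge0$, and all are nonincreasing if $\alpha\le0$. This term was chosen to cancel the second order term in It\^o's formula for $f_n(S^n)$, which becomes
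\begin{equation}\label{Zn}
df_n(S^n)=h_n(S^n)\,d\xi^n.
\end{equation}

We deduce tightness from (\ref{Zn}). Fix $T$ and let $C$ denote constants independent of $n$. On $[0,T]$ we have $R^n\le C(1+|f_n(S^n)|)$, and the $dc$-integral in (\ref{Zn}) is bounded by $2\int_0^T|c'|\,dt$. After the usual stopping, the Burkholder-Davis-Gundy inequality and Gronwall's lemma give $E\sup_{t\le T}|f_n(S^n_t)|^4\le C$. Hence $E\sup_{t\le T}(R^n_t)^4\le C$, and the processes
$$
I^n_t=\int_0^th_n(S^n)\big(\sigma\sqrt{R^n}\,dW^n+\mu(R^n)ds\big)
$$
satisfy $E|I^n_t-I^n_s|^4\le C|t-s|^2$ on $[0,T]$. They are tight by Kolmogorov's criterion. Since
$$
\kappa|S^n_t-S^n_s|\le|I^n_t-I^n_s|+2\int_s^t|c'(u)|\,du,
$$
the pairs $(R^n,W^n)$ are tight in $C(\R^+,\R^2)$.

Passing to a subsequence and using Skorokhod's representation theorem, we may assume that $(R^n,W^n)\to(R,W)$ a.s., locally uniformly. Equations (\ref{Rn}) and (\ref{Zn}) remain valid in the natural filtration of $(R^n,W^n)$, since they depend only on the law of this pair. We have $R\ge0$ and $R_0=r$, and $W$ is a Brownian motion in the usual augmentation of the filtration of $(R,W)$.

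\subsubsection{Identification of the limit}
Define $S,\xi,K$ from $(R,W)$ as $S^n,\xi^n,K^n$ were defined from $(R^n,W^n)$. Equation (\ref{R}) says that $K=\alpha\ell^0(S)$. We prove this in four steps.

\medskip\noindent\emph{Step 1: the time spent on the curve.}
By Lemma \ref{conv}, $\xi^n_t\to\xi_t$, and therefore $K^n_t\to K_t$, in probability for each $t$. So the continuous adapted process $K$ is monotone, and $S$ is a semimartingale with $d\langle S\rangle=\sigma^2R\,dt$. Formula (\ref{occ}) with $\varphi=\I_{\{0\}}$ gives $\I_{\{S=0\}}R\,dt=0$. In other words, almost surely
\begin{equation}\label{curve}
R_t=c(t)=0\quad\text{for a.e. $t$ with }S_t=0.
\end{equation}

\medskip\noindent\emph{Step 2: passage to the limit in (\ref{Zn}).}
If $S_t\ne0$, then $h_n(S^n_t)=h(S_t)$ for large $n$. If $c(t)=0$, then $S^n_t\ge0$ and $S_t\ge0$, so the same equality holds for all $n$ by (\ref{hn}). By (\ref{curve}) these two cases cover almost every $t$. Dominated convergence along each path, together with Lemma \ref{conv}, now turns (\ref{Zn}) into (\ref{transform}), that is, $df(S)=h(S)\,d\xi$.

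\medskip\noindent\emph{Step 3: the time spent at zero.}
Let $U=f(R-c)-f(-c)=f(S)+(1+\alpha)c$. Then $\kappa R\le U\le2R$, and (\ref{transform}) gives
$$
dU=h(S)\big(\sigma\sqrt R\,dW+\mu(R)dt\big)+2\alpha\,\I_{\{S\ge0\}}dc.
$$
In particular $d\langle U\rangle\le CU\,dt$, so $\I_{\{R=0\}}dU=0$ by Lemma \ref{loc}(i). The martingale term does not contribute to $\I_{\{R=0\}}dU$. Neither does the last term, because $R=0$ and $S\ge0$ imply $c=0$, and $\I_{\{c=0\}}dc=0$ by the same lemma. Since $h\ge\kappa$, we are left with
\begin{equation}\label{zero}
\mu(0)\,\I_{\{R=0\}}dt=0.
\end{equation}

\medskip\noindent\emph{Step 4: the local time.}
From (\ref{curve}), (\ref{zero}) and $\I_{\{c=0\}}c'\,dt=0$ we get $\I_{\{S=0\}}d\xi=0$. Hence (\ref{transform}) can be written as $df(S)=(1-\alpha\sgn S)\,d\xi$. On the other hand, (\ref{tanaka}) gives
$$
df(S)=(1-\alpha\sgn S)(d\xi+dK)-\alpha\,d\ell^0(S).
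$$
Thus $(1-\alpha\sgn S)\,dK=\alpha\,d\ell^0(S)$. The factor on the left is at least $\kappa$, and it equals $1$ on the set $\{S=0\}$, which carries $d\ell^0(S)$. Dividing by it gives $K=\alpha\ell^0(S)$. This proves Theorem \ref{main}(i).\hfill$\Box$

\subsection{Derivation of (\ref{Y}) and (\ref{rel}), and concluding remarks}\label{root}
Now let $\delta\ge1$, let $\lambda$ be locally absolutely continuous, and put $Y=\sqrt R$. By (\ref{zero}) the set $\{t:Y_t=0\}$ is a.s. Lebesgue null. For $\eps>0$ let
$$
Y^\eps=\sqrt{R+\eps},\qquad\lambda^\eps=\sqrt{\lambda^2+\eps},\qquad D^\eps=Y^\eps-\lambda^\eps.
$$
Since $S=(Y^\eps+\lambda^\eps)D^\eps$, and $Y^\eps=\lambda^\eps$ on $\{S=0\}$, Lemma \ref{loc}(ii) gives
$$
\Lambda^\eps_t:=\ell^0_t(D^\eps)=\int_0^t\frac{d\ell^0_s(S)}{2Y^\eps_s}.
$$
It\^o's formula and (\ref{R}) then yield
\begin{equation}\label{D}
D^\eps=D^\eps_0+N^\eps+A^\eps+J^\eps+\alpha\Lambda^\eps,
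\end{equation}
where
\begin{gather*}
N^\eps_t=\int_0^t\frac{Y}{Y^\eps}\Big(\frac\sigma2dW-\frac{\sigma^2}8bY\,ds\Big)-\int_0^t\frac\lambda{\lambda^\eps}\,d\lambda,\\
A^\eps_t=\frac{\sigma^2}8\int_0^t\frac{\delta-1}{Y^\eps}\,ds,\qquad
J^\eps_t=\frac{\sigma^2}8\int_0^t\frac{\eps}{(Y^\eps)^3}\,ds.
\end{gather*}

Put $H=\frac12(1+\sgn S)=\frac12(1+\sgn D^\eps)$. Using $x^+=\frac12(x+|x|)$, (\ref{tanaka}) and (\ref{D}), we find
$$
d(D^\eps)^+=H\,dD^\eps+\tfrac12d\Lambda^\eps=H\,d(N^\eps+A^\eps+J^\eps)+p\,d\Lambda^\eps.
$$
Here the local time has a positive coefficient, whatever the sign of $\alpha$. As $A^\eps$ and $J^\eps$ are nondecreasing,
\begin{equation}\label{key}
p\,\Lambda^\eps_t\le(D^\eps_t)^+-\int_0^tH\,dN^\eps.
\end{equation}

Let $N_t=\frac\sigma2W_t-\frac{\sigma^2}8\int_0^tbY\,ds-\lambda(t)+\lambda(0)$. We have $\I_{\{Y=0\}}dt=0$ and $\I_{\{\lambda=0\}}d\lambda=0$. By dominated convergence for stochastic integrals there is therefore a sequence $\eps\downarrow0$ along which $N^\eps\to N$ and $\int H\,dN^\eps\to\int H\,dN$ a.s., locally uniformly. Also $D^\eps\to Y-\lambda$ uniformly. We take the remaining limits in (\ref{D}) path by path along this sequence.

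By (\ref{key}) and monotone convergence,
$$
\Lambda^\eps_t\uparrow\Lambda_t:=\int_0^t\frac{d\ell^0_s(S)}{2Y_s}<\infty,
$$
with the convention $1/0=\infty$. In particular, neither $d\ell^0(S)$ nor $d\Lambda$ charges $\{Y=0\}$. Now (\ref{D}) shows that $A^\eps_t+J^\eps_t$ has a finite limit, so
$$
A^\eps_t\uparrow A_t:=\frac{\sigma^2}8\int_0^t\frac{\delta-1}{Y_s}\,ds<\infty,
$$
with $A=0$ if $\delta=1$. Both convergences are locally uniform by Dini's theorem. By (\ref{D}) again, $J^\eps$ converges locally uniformly to a continuous, adapted, nondecreasing process $J$, and
\begin{equation}\label{lim}
dY=\frac\sigma2dW-\frac{\sigma^2}8bY\,dt+dA+dJ+\alpha\,d\Lambda.
\end{equation}
Thus $Y$ is a semimartingale. It remains to identify $\Lambda$ and $J$.

Lemma \ref{loc}(ii), applied to $S=(Y+\lambda)(Y-\lambda)$, gives (\ref{rel}). Consequently
$$
d\Lambda=\I_{\{Y>0\}}d\ell^0(Y-\lambda)=\I_{\{\lambda>0\}}d\ell^0(Y-\lambda).
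$$
Where $Y>0$, the integrand $\eps(Y^\eps)^{-3}$ of $J^\eps$ tends to zero and is at most $1/Y$. So $J$ is constant on every compact interval on which $1/Y$ is integrable. If $\delta>1$ this gives $J=0$, because $A$ is finite. In all cases it shows that $dJ$ is carried by $\{Y=0\}$, so (\ref{lim}) and Lemma \ref{loc}(i) give
$$
dJ=\I_{\{Y=0\}}dY=\tfrac12d\ell^{0+}(Y).
$$
Hence (\ref{lim}) is (\ref{Y}). Finally, the nonnegative semimartingale $Y+\lambda-|Y-\lambda|$ vanishes on $\{Y=\lambda=0\}$. By Lemma \ref{loc}(i),
$$
\I_{\{\lambda=0\}}d\ell^0(Y-\lambda)=\I_{\{Y=\lambda=0\}}d|Y-\lambda|\le\I_{\{Y=\lambda=0\}}d(Y+\lambda)\le dJ.
$$
For $\delta>1$ the left side therefore vanishes. This proves Theorem \ref{main}(ii).\hfill$\Box$

\begin{rem}\rm
The factor $\I_{\{\lambda>0\}}$ appears in the equation proved in \cite{T1}, though not in the summary of the arXiv version. For $\delta=1$ and a curve with zeros it cannot be omitted in general. Indeed, take $\lambda\equiv0$ and $p\ne\frac12$. Multiplying the equation without this factor by $\I_{\{Y=0\}}$ would give $\ell^0(Y)=0$. Then $Y$ would be an Ornstein-Uhlenbeck process, or a multiple of Brownian motion, that never becomes negative.
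\end{rem}

\begin{rem}\rm
Section \ref{constr} uses only that $\mu$ is continuous, of linear growth, and nonnegative on $(-\infty,0]$. It therefore covers the drift $\mu(x)=\frac{\sigma^2}4(\delta-k\sqrt{x^+})$, $k\ge0$, of the skew Longstaff model considered in \cite{T1}. In Section \ref{root} one then replaces $bY$ by $k$. To start at a time $s>0$, replace $\lambda$ by $\lambda(s+\cdot)$. The proof does not pass through a Markov process, and we make no claim about the Markov property or uniqueness; for the latter see \cite{T2}.
\end{rem}

It is also observed in \cite{T1} that (\ref{R}) has no solution if $|p|>1$, and in \cite{T2} that $|2p-1|>1$ suffices. One must exclude $\lambda\equiv0$, for which the local time vanishes. This statement, too, can be proved without Dirichlet forms.

\begin{prop}
Let $\delta>0$ and $p\notin[0,1]$, and let $c=\lambda^2\not\equiv0$ be locally absolutely continuous. Then (\ref{R}) has no nonnegative solution on $\R^+$.
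\end{prop}
\begin{proof}
Suppose that $R$ is a solution and put $S=R-c$. After shifting time and conditioning on the new initial value, we may assume that $c>0$ on some interval $[0,T]$ and that $R_0$ is bounded. By (\ref{occ}), $S$ spends no time at zero during $[0,T]$, so $\I_{\{S=0\}}dS=\alpha\,d\ell^0(S)$ there. Lemma \ref{loc}(i), applied to $|S|\pm S$, gives $(1\pm\alpha)\,d\ell^0(S)\ge0$ on $[0,T]$. Since $|\alpha|>1$, it follows that $\ell^0_T(S)=0$, and hence $\ell^{0+}_T(S)=0$.

So on $[0,T]$ the process $R$ is an ordinary CIR process. Its transition density $\pi_t(x,y)$ is a rescaled noncentral $\chi^2$ density, which is continuous and strictly positive for $t>0$, $x\ge0$, $y>0$ (see \cite{CIR} and \cite[XI.1]{RY}). By (\ref{occ}) there is thus a constant $\theta>0$ with
$$
\int_0^\eps E\,\ell^{a+}_T(S)\,da=\sigma^2\int_0^TE\big[R_t\,\I_{\{0\le S_t\le\eps\}}\big]dt\ge\theta\eps,\qquad0<\eps\le1.
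$$
But taking expectations in (\ref{tanaka}) and using dominated convergence shows that $a\mapsto E\,\ell^{a+}_T(S)$ is right-continuous. It vanishes at $a=0$, so the left side is $o(\eps)$, a contradiction.
\end{proof}

\end{document}
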